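\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\GL}{\mathrm{GL}_2(\mathbb{Z})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\bf\large Classifying integer tilings and hypertilings by their row lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Karpenkov, Short, van Son, and Zabolotskii have classified tame integer tilings, positive rational friezes, and tame integer hypertilings in terms of paths in generalised Farey graphs. We give short, self-contained proofs of their four main theorems, all based on one observation: the rows of a tame tiling already form a minimal Farey path inside the lattice that they generate. The same is true of the cross sections of a tame hypertiling, and the argument makes no distinction between finite and infinite arrays. It also shows that one of the two conditions defining a tame hypertiling implies the other.
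\end{abstract}

\section{Introduction}

Our objective is to simplify the classification of tame integer tilings and hypertilings due to Karpenkov, Short, van Son, and Zabolotskii \cite{KSSZ}. The subject goes back to the friezes of Coxeter and Conway \cite{Co,CoCo}, and to their extension to $\mathrm{SL}_2$-tilings by Assem, Reutenauer, and Smith \cite{ARS}. Bergeron and Reutenauer \cite[Proposition~3]{BR} parametrised tame tilings over a field by the linear recurrences between their rows and between their columns. Following work of Morier-Genoud, Ovsienko, and Tabachnikov \cite{MOT}, Short \cite[Theorem~1.1]{Sh} matched tame integer $\mathrm{SL}_2$-tilings with pairs of paths in the Farey graph; see \cite{SSZ} for other rings and \cite{PS} for $\mathrm{SL}_k$. The paper \cite{KSSZ} allows any nonzero determinant in place of~1 and, prompted by Bhargava \cite{Bh} and Demonet et al.\ \cite{DPRST}, passes to three dimensions.

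For an $\mathrm{SL}_2$-tiling, the paths can be read from two adjacent rows and two adjacent columns, as in \cite{Sh}. For other determinants, the difficulty is to find the right integral coordinates. In \cite{KSSZ} this is done by taking Smith normal forms of large matrices attached to finite pieces of the array and then fitting the pieces together in a limit, once for tilings and again for hypertilings. We use instead the group generated by \emph{all} the rows. It is isomorphic to $\Z^2$, and the coordinates of the rows in an oriented basis are the vertices of the required path. The path is minimal because the rows generate the group, and it is unique up to $\SL$ because the only choice is that of a basis.

Beyond linear algebra, we need three textbook facts: subgroups of $\Z^2$ are free, 2-by-2 integer matrices have a Smith normal form, and Gauss's lemma on factorising polynomials. No result of \cite{KSSZ} is assumed, although our verifications that paths give rise to tame arrays are essentially the ones given there.

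The definitions and theorems in the rest of this section are those of \cite{KSSZ}, apart from a strengthening of Theorem~\ref{thmD}. The index sets $\mathcal I$, $\mathcal J$, $\mathcal K$ are finite or infinite intervals of integers that contain 0 and 1 and have at least three elements, and $\mathcal I^*=\{i: i-1,i+1\in\mathcal I\}$. For $x=(x_0,x_1)$ and $y=(y_0,y_1)$ in $\Z^2$, regarded as column vectors, we put $[x,y]=x_0y_1-x_1y_0$. A \emph{subblock} of an array is a subarray with consecutive indices.

\subsection{Integer tilings}

\begin{definition}
An integer matrix $\M=(m_{ij})$ indexed by $\mathcal I\times\mathcal J$ is an \emph{$N$-tiling} if all its 2-by-2 subblocks have determinant $N$. When $N\neq0$, it is \emph{tame} if all its 3-by-3 subblocks are singular.
\end{definition}

Given a tame $N$-tiling with $N\neq 0$, let $K>0$ be the greatest common divisor of its entries. Let $r$, $s$, and $t$ be the greatest common divisors of the 2-by-2 minors taken from two adjacent columns, from two adjacent rows, and from the whole matrix, respectively, each with the sign of $N$. The \emph{tameness parameters} of the tiling are
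\[
(K,L,R,S)=(K,\ t/K^2,\ N/r,\ N/s).
\]
It will emerge from Section~\ref{secA} that the choice of adjacent rows and columns is immaterial and that $N=K^2LRS$.

\begin{definition}
Let $R$ be a positive integer. The \emph{Farey graph} $\F_R$ has as vertices the pairs $(a,b)\in\Z^2$, also written $a/b$, with $\gcd(a,b)\mid R$, and it has an edge from $x$ to $y$ when $[x,y]=R$. Thus a \emph{path} in $\F_R$ is simply a sequence $(u_i)_{i\in\mathcal I}$ in $\Z^2$ whose consecutive terms satisfy $[u_{i-1},u_i]=R$. It is \emph{minimal} if the integers $[u_i,u_{i'}]$, for $i,i'\in\mathcal I$, have greatest common divisor~1.
\end{definition}

The group $\SL$ permutes the minimal paths in $\F_R$, and every path in $\F_1$ is minimal. Let $D_L=\diag(L,1)$. For $L\neq0$, the group $\Gamma^0(L)$ of matrices in $\SL$ with top right entry divisible by $L$ acts on pairs of paths by $g(u,v)=(gu,D_L^{-1}gD_Lv)$.

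\begin{maintheorem}\label{thmA}
Let $N=K^2LRS$, where $K$, $R$, $S$ are positive integers and $L$ is a nonzero integer. The formula
\[
m_{ij}=K(a_id_j-Lb_ic_j),\qquad (i,j)\in\mathcal I\times\mathcal J,
\]
induces a bijection from the $\Gamma^0(L)$-orbits of pairs of minimal paths, $a_i/b_i$ in $\F_R$ and $c_j/d_j$ in $\F_S$, to the tame $N$-tilings with tameness parameters $(K,L,R,S)$.
\end{maintheorem}

We prove Theorem~\ref{thmA} in Section~\ref{secA}. The method can be seen in the tame 2-tiling
\[
\begin{pmatrix}1&1&1\\4&6&8\\1&2&3\end{pmatrix}.
\]
Its rows generate the lattice with basis $p=(1,1,1)$, $q=(2,3,4)$, and they equal $p$, $2q$, and $-p+q$. Their coordinates form the minimal path $\langle\frac10,\frac02,\frac{-1}1\rangle$ in $\F_2$. Together with $\langle\frac{-2}1,\frac{-3}1,\frac{-4}1\rangle$ in $\F_1$ and $K=L=1$, this path gives back the tiling.

\begin{definition}
A \emph{positive frieze over $\frac1N\Z$ of width $n\geq2$} is an array of nonnegative numbers $m_{ij}\in\frac1N\Z$, indexed by the integer pairs with $0\leq i-j\leq n$, such that $m_{ii}=m_{i+n,i}=0$ and $m_{i+1,i}=m_{i+n,i+1}=1$ for all $i$, and such that the \emph{diamond rule}
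\[
m_{ij}m_{i+1,j+1}-m_{i,j+1}m_{i+1,j}=1
\]
holds for $0<i-j<n$. Its \emph{greatest common divisor} is that of the integers $Nm_{ij}$.
\end{definition}

A path with vertices $u_i=(a_i,b_i)$, for $0\leq i\leq n$, is a \emph{closed clockwise path of length $n$} if $u_n=-u_0$ and the points $a_0/b_0,\dots,a_{n-1}/b_{n-1}$ proceed strictly clockwise through less than one circuit of $\mathbb R\cup\{\infty\}$. Here clockwise is the decreasing direction. We extend such a path to all indices by $u_{i+n}=-u_i$.

\begin{maintheorem}\label{thmB}
Let $N=KR$, where $K$ and $R$ are positive integers. The formula
\[
m_{ij}=\tfrac1R(a_jb_i-b_ja_i),\qquad 0\leq i-j\leq n,
\]
induces a bijection from the $\SL$-orbits of minimal closed clockwise paths $a_i/b_i$ of length $n$ in $\F_R$ to the positive friezes over $\frac1N\Z$ with width $n$ and greatest common divisor $K$.
\end{maintheorem}

The proof, in Section~\ref{secB}, does not presuppose the periodicity or glide symmetry of friezes.

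\subsection{Integer hypertilings}

A \emph{Bhargava cube} is a 2-by-2-by-2 integer array $A$, which we identify with the trilinear form
\[
A(x,y,z)=\sum_{p,q,r=0}^1A_{pqr}x_py_qz_r .
\]
Let $A_z$ be the matrix of the bilinear form $A(\cdot,\cdot,z)$. The \emph{hyperdeterminant} $\Det A$ is the discriminant of the binary quadratic form $q_A(z)=\det A_z$, and $A$ is \emph{nonsingular} if $\Det A\neq0$. A \emph{cross section} of an array is obtained by fixing one index.

\begin{definition}
For $N\neq0$, an integer array $\M=(m_{ijk})$ indexed by $\mathcal I\times\mathcal J\times\mathcal K$ is an \emph{$N$-hypertiling}, or just a \emph{hypertiling}, if all its 2-by-2-by-2 subblocks have hyperdeterminant $N$. It is \emph{synchronised} if, in each subblock with side lengths 3, 2, 2 in any order, any two of the four lines of length 3, say $(a,c,e)$ and $(b,d,f)$, satisfy $ad-bc=cf-de$. It is \emph{tame} if it is synchronised and all its cross sections are tame tilings.
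\end{definition}

A cross section may be a 0-tiling. By definition, a 0-tiling is \emph{tame} if it is given by the formula of Theorem~\ref{thmA} with $L=0$, for some $K>0$ and some pair of minimal paths.

In the next theorem, the Klein four-group
\[
G=\{(I,I,I),\ (I,-I,-I),\ (-I,I,-I),\ (-I,-I,I)\}\subset\SL^3
\]
acts componentwise on triples of paths.

\begin{maintheorem}\label{thmC}
The formula
\[
m_{ijk}=a_ic_je_k+b_id_jf_k,\qquad (i,j,k)\in\mathcal I\times\mathcal J\times\mathcal K,
\]
induces a bijection from the $G$-orbits of triples of paths $a_i/b_i$, $c_j/d_j$, $e_k/f_k$ in $\F_1$ to the tame 1-hypertilings.
\end{maintheorem}

We deduce this in Section~\ref{secC} from the general classification, which is proved in Section~\ref{secD}.

\begin{maintheorem}\label{thmD}
If $A$ is a nonsingular Bhargava cube and $(u_i)$, $(v_j)$, $(w_k)$ are minimal paths in $\F_R$, $\F_S$, $\F_T$, then
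\[
m_{ijk}=A(u_i,v_j,w_k),\qquad (i,j,k)\in\mathcal I\times\mathcal J\times\mathcal K,
\]
is a tame $N$-hypertiling with $N=(RST)^2\Det A$. Conversely, every synchronised hypertiling, and in particular every tame hypertiling, has this form.
\end{maintheorem}

In \cite{KSSZ} the converse is proved for tame hypertilings, using the tameness of the cross sections and a case analysis of the zeros in a 3-by-3-by-3 subblock. We replace that analysis by adding up the corners of a square in two ways. As a result, \emph{every synchronised hypertiling is tame}.

\section{Paths and lattices}\label{secP}

We start with two remarks about paths. First, by bilinearity, the greatest common divisor of the numbers $[u_i,u_{i'}]$ is the absolute determinant of a basis of the lattice generated by the $u_i$. So \emph{a path is minimal if and only if its vertices generate $\Z^2$}. (The forward implication is also used in the proof of \cite[Theorem~2.2]{KSSZ}.) Second, since $[u_{i-1},u_i]-[u_i,u_{i+1}]=[u_{i-1}+u_{i+1},u_i]$, any three vectors with $u_i\neq0$ satisfy
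\begin{equation}\label{eqRec}
[u_{i-1},u_i]=[u_i,u_{i+1}]\quad\Longleftrightarrow\quad u_{i-1}+u_{i+1}\in\Q u_i .
\end{equation}
The condition on the right makes sense for vectors of any length, finite or infinite.

\begin{definition}
Let $\Omega$ be a set and let $(X_i)_{i\in\mathcal I}$ be a sequence in $\Z^\Omega$. We call it a \emph{chain} if $X_0$ and $X_1$ are linearly independent and $X_{i-1}+X_{i+1}\in\Q X_i$ for all $i\in\mathcal I^*$. A \emph{coordinate path} for the sequence is a minimal path $(u_i)$, in some graph $\F_R$, such that $X_i=\phi(u_i)$ for an injective homomorphism $\phi\colon\Z^2\to\Z^\Omega$.
\end{definition}

\begin{lemma}\label{lemPath}
Every chain has a coordinate path. Any two coordinate paths for the same sequence are $\SL$-equivalent.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group generated by the terms $X_i$ of a chain. By the recurrence, $\Lambda$ lies in the plane $\Q X_0+\Q X_1$. Choose two elements of $\Omega$ on which $X_0$ and $X_1$ remain independent. Restriction to these two coordinates is injective on the plane, so it embeds $\Lambda$ in $\Z^2$ as a subgroup of rank~2. Hence there is an isomorphism $\phi\colon\Z^2\to\Lambda$. The vectors $u_i=\phi^{-1}(X_i)$ generate $\Z^2$ and form a chain, so $[u_{i-1},u_i]$ is a nonzero constant $R$, by the identity preceding \eqref{eqRec}. After swapping the two coordinates if necessary, $R>0$, and then $(u_i)$ is a coordinate path.

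Now suppose that $X_i=\phi(u_i)=\phi'(u_i')$ for two coordinate paths. By minimality, $\phi$ and $\phi'$ have the same image, namely the group generated by the $X_i$. Thus $u_i'=gu_i$, where $g=(\phi')^{-1}\phi\in\GL$. Since $[u_0,u_1]$ and $[u_0',u_1']$ are both positive, $\det g=1$.
\end{proof}

The next lemma recovers an array from its coordinate paths. It is an integral version of the Tucker decomposition of a tensor with respect to its minimal subspaces \cite{Tu,Ha}. Its forms are integer-valued and multilinear on copies of $\Z^2$. A form is \emph{nondegenerate} if fixing any one argument at a nonzero vector leaves a nonzero form. The \emph{stabiliser} of a trilinear form $A$ consists of those $(f,g,h)\in\SL^3$ with $A(fx,gy,hz)=A(x,y,z)$ identically, and likewise for bilinear forms.

\begin{lemma}\label{lemForm}
The following statements hold for three-dimensional integer arrays and, with one index omitted, for integer matrices.
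\begin{enumerate}
\item[\textup{(i)}] If the cross sections of $\M$ in each direction form a chain, then $m_{ijk}=A(u_i,v_j,w_k)$ for some form $A$ and minimal paths $(u_i)$, $(v_j)$, $(w_k)$.
\item[\textup{(ii)}] Let $A$ be a nondegenerate form. Two triples of minimal paths give the same array $A(u_i,v_j,w_k)$ if and only if they differ by an element of the stabiliser of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take coordinate paths $(u_i)$, $(v_j)$, $(w_k)$ for the three chains. For finite integer combinations of their vertices, set
\[
A\Bigl(\sum_i\alpha_iu_i,\ \sum_j\beta_jv_j,\ \sum_k\gamma_kw_k\Bigr)=\sum_{i,j,k}\alpha_i\beta_j\gamma_km_{ijk}.
\]
By minimality, every triple of vectors occurs on the left. Let $X_i=\phi(u_i)$ be the cross section with first index $i$. The right-hand side depends on the $\alpha_i$ only through $\sum\alpha_iX_i=\phi(\sum\alpha_iu_i)$, and similarly for the $\beta_j$ and $\gamma_k$. So $A$ is well defined, and it is visibly multilinear and integer-valued.

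(ii) Define $\phi(x)=(A(x,v_j,w_k))_{j,k}$. This homomorphism sends $u_i$ to the $i$th cross section. It is injective because $A$ is nondegenerate and both $(v_j)$ and $(w_k)$ generate $\Z^2$. Thus $(u_i)$ is a coordinate path for the cross sections, and so are $(v_j)$ and $(w_k)$ in their directions. By Lemma~\ref{lemPath}, any other triple giving the same array has the form $(fu_i)$, $(gv_j)$, $(hw_k)$ with $f,g,h\in\SL$. The forms $A(fx,gy,hz)$ and $A(x,y,z)$ then agree on generators, so they are equal. The converse is clear.

Both arguments apply unchanged with two indices.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{secA}

With $u_i=(a_i,b_i)$ and $v_j=(c_j,d_j)$, the formula of Theorem~\ref{thmA} reads $m_{ij}=K[u_i,D_Lv_j]$. We need two facts about a bilinear form $B$ on $\Z^2$, whose matrix we also denote by $B$. The first is the product rule for determinants,
\begin{equation}\label{eqMinor}
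B(x,y)B(x',y')-B(x,y')B(x',y)=(\det B)\,[x,x']\,[y,y'].
\end{equation}
The second is that if $B$ is nonzero and integer-valued, then
\begin{equation}\label{eqSmith}
B(x,y)=K[gx,D_Lhy]\quad\text{for some $g,h\in\SL$ and integers $K>0$ and $L$.}
\end{equation}
Indeed, write $B(x,y)=[x,Cy]$, where $C$ is an integer matrix. The Smith normal form gives $C=Kg^{-1}D_Lh$ with $g,h\in\GL$. Multiplying $g$ or $h$ on the left by $\diag(-1,1)$ only changes the sign of $L$, so we may take $g,h\in\SL$, and \eqref{eqSmith} follows.

\medskip
\emph{The map is well defined and injective.} Let $m_{ij}=K[u_i,D_Lv_j]$ for minimal paths in $\F_R$ and $\F_S$. By \eqref{eqMinor}, the minor on rows $i,i'$ and columns $j,j'$ equals
\[
K^2L\,[u_i,u_{i'}]\,[v_j,v_{j'}].
\]
So $\M$ is a $K^2LRS$-tiling, and it is tame because it has rank~2. Minimality gives $r=K^2LS$, $s=K^2LR$, and $t=K^2L$. It also shows that the entries generate the same ideal as all the values $K[x,D_Ly]$, which is $K\Z$. Hence the tameness parameters are $(K,L,R,S)$.

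Since $[gx,D_Lhy]=[x,g^{-1}D_Lhy]$, a pair $(g,h)\in\SL^2$ stabilises the nondegenerate form $K[x,D_Ly]$ exactly when $h=D_L^{-1}gD_L$. This last matrix is integral exactly when $g\in\Gamma^0(L)$. By Lemma~\ref{lemForm}(ii), two pairs of paths give the same tiling if and only if they lie in one $\Gamma^0(L)$-orbit.

\medskip
\emph{The map is surjective.} Let $\M$ be a tame $N$-tiling with rows $X_i$, and consider the strip formed by $X_{i-1}$, $X_i$, $X_{i+1}$. Any two consecutive columns of the strip are independent and any three are dependent, so all its columns lie in one plane in $\Q^3$. The cross product of two consecutive columns is normal to this plane and has the form $(N,-\Delta,N)$. Therefore $N(X_{i-1}+X_{i+1})=\Delta X_i$. As $X_0$ and $X_1$ are independent, the rows of $\M$ form a chain. By symmetry, so do the columns.

Lemma~\ref{lemForm}(i) and \eqref{eqSmith} now give $m_{ij}=K'[u_i,D_{L'}v_j]$ for minimal paths in some graphs $\F_{R'}$ and $\F_{S'}$, where $K'>0$, and $L'\neq0$ because $N\neq0$. By the first part of the proof, $(K',L',R',S')$ are the tameness parameters of $\M$. \qed

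\section{Positive rational friezes}\label{secB}

The link between friezes and recurrences with antiperiodic solutions is classical \cite{CoCo,MOST}; Lemma~\ref{lemPath} supplies the integral structure. We first express the clockwise condition in terms of determinants.

\begin{lemma}\label{lemClock}
Let $(u_i)_{i\in\Z}$ be a path with $u_{i+n}=-u_i$. Then $u_0,\dots,u_n$ is a closed clockwise path if and only if $[u_j,u_i]>0$ whenever $0<i-j<n$.
\end{lemma}

\begin{proof}
Choose polar angles $\theta_i$ for the vectors $u_i$ with $0<\theta_i-\theta_{i-1}<\pi$. Then $[u_j,u_i]$ has the sign of $\sin(\theta_i-\theta_j)$. Also $a_i/b_i=\cot\theta_i$, so the path is clockwise exactly when $\theta_{n-1}<\theta_0+\pi$. In that case $\theta_n-\theta_0$, being an odd multiple of $\pi$, equals $\pi$. Hence $\theta_{j+n}=\theta_j+\pi$ for all $j$, and the inequalities follow. Conversely, the inequalities with $j=0$ keep $\theta_1,\dots,\theta_{n-1}$ out of the closed interval from $\theta_0+\pi$ to $\theta_0+2\pi$. The steps are too short to jump over this interval, so $\theta_{n-1}<\theta_0+\pi$.
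\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Given a minimal closed clockwise path $(u_i)$ in $\F_R$, put $m_{ij}=[u_j,u_i]/R$. This is invariant under $\SL$. The boundary values follow from $u_{i+n}=-u_i$, the diamond rule from \eqref{eqMinor}, and positivity from Lemma~\ref{lemClock}. By antiperiodicity, the frieze determines the integers $Nm_{ij}=K[u_j,u_i]$ for all $i,j\in\Z$, and by minimality its greatest common divisor is $K$. The injective homomorphism $x\mapsto(K[x,u_i])_{i\in\Z}$ shows that $(u_j)$ is a coordinate path for the columns of $(Nm_{ij})$. So the frieze determines the path up to $\SL$, by Lemma~\ref{lemPath}.

Conversely, take a positive frieze over $\frac1N\Z$ with width $n$ and greatest common divisor $K$. The diamond rule forces $m_{ij}>0$ for $0<i-j<n$. Extend the frieze to $\Z\times\Z$ by $m_{i+n,j}=-m_{ij}$, and fix $j$. For $j<i<j+n-1$, the diamond rules at $(i,j-1)$ and $(i,j)$ give
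\[
(m_{i,j-1}+m_{i,j+1})\,m_{i+1,j}=(m_{i+1,j-1}+m_{i+1,j+1})\,m_{ij}.
\]
Hence there is a rational $\lambda_j$ with $m_{i,j-1}+m_{i,j+1}=\lambda_jm_{ij}$ for $j<i<j+n$. This equation also holds for $i=j$, where it reads $1-1=0$, and so it holds for all $i$. Columns 0 and 1 are independent, since their entries in rows 0 and 1 are $(0,1)$ and $(-1,0)$. Thus the columns of $(Nm_{ij})$ form a chain.

By Lemma~\ref{lemPath}, we have $m_{ij}=\ell_i(u_j)$ for a minimal path $(u_j)$ in some graph $\F_{R'}$ and linear maps $\ell_i\colon\Z^2\to\Q$. From $\ell_i(u_i)=0$ and $\ell_i(u_{i-1})=1$ we obtain $\ell_i(x)=[x,u_i]/R'$. So $m_{ij}=[u_j,u_i]/R'$, and $\ell_{i+n}=-\ell_i$ gives $u_{i+n}=-u_i$. Minimality gives $K=N/R'$, whence $R'=R$. Finally, the path is clockwise by Lemma~\ref{lemClock}.
\end{proof}

\section{Tame integer hypertilings}\label{secD}

Let us collect the standard properties of the hyperdeterminant that we need (see \cite{Bh,GKZ}). If $p_1,\dots,p_4$ are the products of the four pairs of antipodal entries of a cube $A$, then expanding the discriminant gives
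\[
\Det A=\sum_sp_s^2-2\sum_{s<t}p_sp_t+4(A_{000}A_{011}A_{101}A_{110}+A_{111}A_{100}A_{010}A_{001}),
\]
so $\Det A$ is symmetric in the three directions. If $A'(x,y,z)=A(fx,gy,hz)$ for 2-by-2 integer matrices $f$, $g$, $h$, then
\begin{equation}\label{eqDet}
q_{A'}(z)=(\det f\det g)\,q_A(hz),\qquad\text{so}\qquad \Det A'=(\det f\det g\det h)^2\Det A.
\end{equation}
We identify linear forms on $\Z^2$ with their coefficient vectors; the product of two linear forms $\xi$ and $\eta$ then has discriminant $[\xi,\eta]^2$. If $A_z=0$ for some $z\neq0$, then $q_A$ is a multiple of the square of a linear form, so $\Det A=0$. By symmetry, a nonsingular cube is nondegenerate. In other words, any two opposite faces of it are linearly independent.

\begin{lemma}\label{lemSync}
The cross sections of a synchronised hypertiling in each direction form a chain.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $X_i=(m_{ijk})_{j,k}$. Let $Q$ be a 2-by-2 subblock of $\mathcal J\times\mathcal K$. The restrictions to $Q$ of two consecutive cross sections are opposite faces of a nonsingular cube. So $X_0$ and $X_1$ are independent, and no $X_i$ vanishes on $Q$.

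Fix $i\in\mathcal I^*$. Written as $(a+e)d=(b+f)c$, the synchronisation identities say that $X_{i-1}+X_{i+1}$ and $X_i$ are linearly dependent on $Q$. Hence there is a unique rational $\lambda_Q$ with
\begin{equation}\label{eqLocal}
X_{i-1}+X_{i+1}=\lambda_QX_i\quad\text{on $Q$}.
\end{equation}
Similar local relations hold in the other two directions. It remains to prove that $\lambda_Q=\lambda_{Q'}$ when $Q$ and $Q'$ share an edge, for then $\lambda_Q$ does not depend on $Q$.

We may suppose that $Q=\{j-1,j\}\times\{k,k+1\}$ and $Q'=\{j,j+1\}\times\{k,k+1\}$. Arrange the vectors $(m_{p,q,k},m_{p,q,k+1})\in\Z^2$ in rows $p=i-1,i,i+1$ and columns $q=j-1,j,j+1$, as
\[
\begin{pmatrix}\mathbf a&\mathbf b&\mathbf c\\ \mathbf d&\mathbf e&\mathbf f\\ \mathbf g&\mathbf h&\mathbf i\end{pmatrix}.
\]
Put $\lambda=\lambda_Q$ and $\lambda'=\lambda_{Q'}$. By \eqref{eqLocal} and its analogue in the second direction, there are rationals $\mu$ and $\mu'$ such that
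\begin{align*}
\mathbf a+\mathbf g&=\lambda\mathbf d, & \mathbf b+\mathbf h&=\lambda\mathbf e=\lambda'\mathbf e, & \mathbf c+\mathbf i&=\lambda'\mathbf f,\\
\mathbf a+\mathbf c&=\mu\mathbf b, & \mathbf d+\mathbf f&=\mu\mathbf e=\mu'\mathbf e, & \mathbf g+\mathbf i&=\mu'\mathbf h.
\end{align*}
If $\mathbf e\neq0$, then $\lambda=\lambda'$. If $\mathbf e=0$, then $\mathbf h=-\mathbf b$ and $\mathbf f=-\mathbf d$, and adding the four corners in two ways gives
\[
(\lambda-\lambda')\mathbf d=(\mu-\mu')\mathbf b.
\]
The cube formed by $\mathbf a,\mathbf b,\mathbf d,\mathbf e$ has quadratic form $-\mathbf b(z)\mathbf d(z)$, so its hyperdeterminant is $[\mathbf b,\mathbf d]^2$. This is nonzero, so $\mathbf b$ and $\mathbf d$ are independent, and again $\lambda=\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $m_{ijk}=A(u_i,v_j,w_k)$ for any cube $A$ and minimal paths in $\F_R$, $\F_S$, $\F_T$. Each 2-by-2-by-2 subblock is a cube $A(fx,gy,hz)$, where the columns of $f$, $g$, and $h$ are consecutive vertices of the three paths. By \eqref{eqDet}, its hyperdeterminant is $(RST)^2\Det A$.

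Suppose that $A$ is nonsingular, so that $\M$ is a hypertiling. The cross sections in each direction inherit the recurrence \eqref{eqRec} from the corresponding path, which gives the synchronisation identities $(a+e)d=(b+f)c$. The bilinear form $A(\cdot,\cdot,w_k)$ is nonzero, so by \eqref{eqSmith} the cross section with third index $k$ has entries $K[gu_i,D_Lhv_j]$. This is a tame tiling, by Theorem~\ref{thmA} if $L\neq0$ and by definition if $L=0$. The same applies in the other directions, so $\M$ is tame.

Conversely, by Lemmas~\ref{lemSync} and~\ref{lemForm}(i), a synchronised $N$-hypertiling has the form $A(u_i,v_j,w_k)$ for a cube $A$ and minimal paths. The cube is nonsingular because $(RST)^2\Det A=N\neq0$.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{secC}

The formula of Theorem~\ref{thmC} is that of Theorem~\ref{thmD} for the cube
\[
E(x,y,z)=x_0y_0z_0+x_1y_1z_1,
\]
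which has $q_E(z)=z_0z_1$ and $\Det E=1$. The following lemma is proved in \cite[Section~9]{KSSZ} by an explicit reduction, and its first part can also be extracted from Bhargava's theory \cite{Bh}. We obtain it by factorising $q_A$. This is a familiar way to diagonalise a cube over a field (see, for example, \cite{tB}), and when the discriminant is 1 it works over $\Z$.

\begin{lemma}\label{lemCube}
Every Bhargava cube $A$ with $\Det A=1$ equals $E(fx,gy,hz)$ for some $f,g,h\in\SL$. The stabiliser of $E$ is $G$.
\end{lemma}

\begin{proof}
The discriminant of $q_A$ is a square, so $q_A$ factorises over $\Q$. By Gauss's lemma, $q_A=\zeta_0\zeta_1$ for integer linear forms $\zeta_0$ and $\zeta_1$. Then $[\zeta_0,\zeta_1]^2=1$, and we order the factors so that $[\zeta_0,\zeta_1]=1$. They form a basis of the integer linear forms, so $A_z=\zeta_0(z)P_0+\zeta_1(z)P_1$ for integer matrices $P_0$ and $P_1$, and
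\[
\det(sP_0+tP_1)=st\qquad\text{for all $s,t\in\Z$}.
\]
In particular, each $P_r$ is singular, so its columns are integer multiples of one primitive vector. That is, $P_r=\xi_r\eta_r^T$ with $\xi_r,\eta_r\in\Z^2$. Now $1=\det(P_0+P_1)=[\xi_0,\xi_1][\eta_0,\eta_1]$. After negating both $\xi_0$ and $\eta_0$ if necessary, both brackets equal~1. Therefore
\[
A(x,y,z)=\xi_0(x)\eta_0(y)\zeta_0(z)+\xi_1(x)\eta_1(y)\zeta_1(z)
\]
has the required form.

If $(f,g,h)$ stabilises $E$, then $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ preserves $z_0z_1$, by \eqref{eqDet}. So $ac=bd=0$ and $ad+bc=1=ad-bc$, which gives $h=\pm I$. By symmetry $f=\pm I$ and $g=\pm I$. Such a triple stabilises $E$ exactly when the product of its three signs is~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Theorem~\ref{thmD}, the tame 1-hypertilings are the arrays $A(u_i,v_j,w_k)$ with $(RST)^2\Det A=1$, that is, with $R=S=T=1$ and $\Det A=1$. By Lemma~\ref{lemCube}, we may take $A=E$ after moving the three paths by elements of $\SL$. By Lemmas~\ref{lemForm}(ii) and~\ref{lemCube}, two triples of paths then give the same hypertiling if and only if they lie in one $G$-orbit.
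\end{proof}

\end{document}
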